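\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\let\leq\leqslant
\let\geq\geqslant

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Absolutely Pisot Normal Numbers by Counting Close Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Madritsch, Scheerer and Tichy that one
can compute a real number normal to every base in a given sequence of Pisot
numbers. The digits are chosen so that the orbits of the number contain few
close pairs. The only estimate required is a bound for an average, and it holds
for all real bases greater than one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the computation of numbers that are normal to infinitely
many non-integer bases at once. Section~\ref{sec:main} contains an algorithm
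for this task and the complete proof that it works. Section~\ref{sec:time} is a
supplement on running time.

\subsection{Absolute normality}

Almost every real number is normal to all integer bases, by a theorem of Borel
\cite{Borel}. Computable examples go back to Sierpinski and Turing; see
\cite{BF,BFP}. Becher, Heiber and Slaman \cite{BHS} compute one in polynomial
time. Their algorithm repeatedly subdivides an interval and keeps the leftmost
part that passes a test in each of finitely many bases. We use the same outline
with a different test.

\subsection{Normality to non-integer bases}

A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other
conjugates have modulus less than $1$. Madritsch, Scheerer and Tichy
\cite[Theorem~3.6]{MST} gave an algorithm which, from a sequence
$(\beta_j)_{j\geq1}$ of Pisot numbers, produces a number normal to every
$\beta_j$. In particular, some computable number is \emph{absolutely Pisot
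normal}, that is, normal to all Pisot bases. They maintain a chain of nested
$\beta_j$-adic intervals and append an $(\varepsilon,k)$-normal word in each
base. The proof uses lower bounds for the lengths of cylinders, a concatenation
lemma, an explicit large deviation estimate, and a lattice point bound for the
orbit of $1$. Laureti \cite{Laureti} has announced a construction that also
gives continued fraction normality.

Two other approaches are close. Almarza and Figueira \cite{AF} showed, using
sofic shifts and martingales generated by automata, that polynomial time random
numbers are normal to Pisot bases. Galatolo, Hoyrup and Rojas \cite{GHR1,GHR2}
find computable typical points in general computable ergodic systems. They
derive a computable rate of almost sure convergence from the maximal ergodic
theorem and then apply an effective Borel--Cantelli lemma. All three methods
compute the invariant measure and compare observed frequencies with it.

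\subsection{Close pairs}

Our algorithm computes neither frequencies nor the invariant measure. It
examines a stretch of $O(N)$ consecutive points of an orbit and counts the
pairs at distance less than $1/N$. The proof has two parts.
\begin{enumerate}
\item On average there are $O(N)$ such pairs, because the difference of two
iterates is piecewise affine with a large slope (Lemma~\ref{lem:mean}).
\item A bound $O(N)$ implies normality, however large the implied constant
(Lemma~\ref{lem:criterion}).
\end{enumerate}
We can therefore allow the $j$-th base $2^j$ times its average count, and
Markov's inequality serves all bases simultaneously. No variance, mixing or
large deviation estimate is needed, and no Borel--Cantelli argument. The only
results quoted in Section~\ref{sec:main} are R\'enyi's theorem, on which the
definition of normality rests, and Birkhoff's ergodic theorem without a rate.
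The Pisot property is not used there, so we state the result for all real
algebraic bases (Theorem~\ref{thm:main}).

The second part combines two known ideas. Aistleitner, Lachmann and Pausinger
\cite{ALP} showed that pair counts at scale $1/N$ control the $L^2$ norm of a
limiting density; see also Grepstad and Larcher \cite{GL}. That an upper bound
with an arbitrary constant can force normality is the principle of
Pyatetskii-Shapiro's criterion \cite{PS}, generalized in \cite{MS}. We prove the
version we need. Our contribution is to use the pair count as the test in the
construction.

\subsection{Notation}

We write $\lambda$ for Lebesgue measure on $[0,1)$, $\Vert\cdot\Vert_2$ for the
norm of $L^2(\lambda)$, and $\#S$ for the cardinality of $S$. A \emph{step
function} is a finite linear combination of indicator functions of intervals.
Constants implied by $O$, $\ll$ and $\gg$ may depend on the base.

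An algebraic base $\beta$ is specified by its minimal polynomial and a rational
interval isolating it. Arithmetic and comparisons in $\mathbb{Q}(\beta)$ can
then be performed exactly: reduction modulo the minimal polynomial detects
zero, and approximating $\beta$ gives the sign of a non-zero element.

\section{Absolutely Pisot Normal Numbers}\label{sec:main}

\subsection{$\beta$-expansions of real numbers}

Fix a real number $\beta>1$ and let $Tx=\beta x-\lfloor\beta x\rfloor$ on
$[0,1)$. The $k$-th digit of $x$ is $\lfloor\beta T^{k-1}x\rfloor$. A
\emph{cylinder of order $n$} is a non-empty set obtained by prescribing the
first $n$ digits. By R\'enyi's theorem \cite{Renyi}, there is exactly one
$T$-invariant probability measure $\mu$ equivalent to $\lambda$, and it is
ergodic. Put
\[
A_Mf(x)=\frac1M\sum_{n=0}^{M-1}f(T^nx).
\]
The number $x$ is \emph{$\beta$-normal} if $A_M\mathbf{1}_Z(x)\to\mu(Z)$ for
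every cylinder $Z$. In other words, each block of digits occurs in the
expansion of $x$ with the frequency that $\mu$ assigns to it.

For $N=1,2,4,8,\ldots$ define the \emph{window}
\[
W_N=\{n\in\mathbb{N} : 2^N\leq\beta^n<2^{2N}\}.
\]
Its elements are $O(N)$, and so $\#W_N=O(N)$. Every sufficiently large integer
lies in exactly one window. For a set $J\subset[0,1)$, call a pair $m<n$ of
elements of $W_N$ \emph{close on $J$} if
\begin{equation}\label{close}
|T^ny-T^my|<1/N
\end{equation}
for at least one $y\in J$. Let $R_{\beta,N}(J)$ be the number of these pairs.
Shrinking $J$ cannot increase this number.

\subsection{Preliminaries}

We start with a local form of R\'enyi's count of cylinders.

\begin{Lem}\label{lem:cylinders}
Every cylinder of order $n$ is an interval $[a,b)$ with
$a,b\in\mathbb{Q}(\beta)$, on which $T^ny=\beta^n(y-a)$. An interval
$I\subset[0,1)$ meets at most
\[
n+1+\frac{\beta}{\beta-1}\,\beta^n\lambda(I)
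\]
cylinders of order $n$.
\end{Lem}

\begin{proof}
The only cylinder of order $0$ is $[0,1)$. Suppose that $[a,b)$ is a cylinder
of order $k-1$ on which $T^{k-1}y=\beta^{k-1}(y-a)$. The $k$-th digit of
$y\in[a,b)$ is $\lfloor\beta^k(y-a)\rfloor$. Hence the cylinders of order $k$
inside $[a,b)$ arise by cutting at the points $a+d\beta^{-k}<b$,
$d=1,2,\ldots$. The first assertion follows by induction.

Each cut made at stage $k$ is the right endpoint of a cylinder of order $k$
whose length is exactly $\beta^{-k}$. These cylinders are disjoint, so the cuts
made at stage $k$ are at least $\beta^{-k}$ apart, and at most
$1+\beta^k\lambda(I)$ of them lie in $I$. Thus $I$ meets at most
$1+\sum_{k=1}^n(1+\beta^k\lambda(I))$ cylinders of order $n$.
\end{proof}

\begin{Lem}\label{lem:mean}
Divide a closed interval $I\subset[0,1)$ of length $2^{-N}$ into $2^N$ closed
intervals $J$ of equal length. The average of $R_{\beta,N}(J)$ over these parts
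is $O(N)$, with a constant depending only on $\beta$.
\end{Lem}

\begin{proof}
Fix $m<n$ in $W_N$ and put $q=\beta^n\lambda(I)$, so that $1\leq q<2^N$. By
Lemma~\ref{lem:cylinders}, $I$ meets $O(N+q)$ cylinders of order $n$. On each
of them $T^n-T^m$ is affine with slope
$\beta^n-\beta^m\geq(1-1/\beta)\beta^n$. The solutions of \eqref{close} in one
cylinder therefore form an interval, possibly empty, of length
$\ell\ll1/(N\beta^n)$. The proportion of the parts $J$ that meet this interval
is at most $\ell/\lambda(I)+2\cdot2^{-N}$. So the proportion of the parts on
which the pair $(m,n)$ is close is
\[
\ll (N+q)\Bigl(\frac1{Nq}+\frac1{2^N}\Bigr)
=\frac1q+\frac q{2^N}+\frac1N+\frac N{2^N}.
\]
Sum over $n$ with $m$ fixed. The first two terms contribute $O(1)$, because $q$
runs through a geometric progression of ratio $\beta$ inside $[1,2^N)$. The last
two contribute $O(1)$, because there are $O(N)$ values of $n$. Finally, there
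are $O(N)$ values of $m$.
\end{proof}

\begin{Lem}\label{lem:criterion}
Let $x\in[0,1)$. If $R_{\beta,N}(\{x\})/N$ is bounded for $N=1,2,4,\ldots$,
then $x$ is $\beta$-normal.
\end{Lem}

\begin{proof}
For $0\leq r<N$ let $B_r=[r/N,(r+1)/N)$ and $h_r=\#\{n\in W_N:T^nx\in B_r\}$.
Two distinct indices counted by the same $h_r$ form a close pair. Hence, for
some constant $K$,
\[
\sum_r h_r^2\leq\#W_N+2R_{\beta,N}(\{x\})\leq K^2N .
\]
Let $g\geq0$ be a step function. By the Cauchy--Schwarz inequality and the
convergence of the upper Riemann sums of $g^2$,
\[
\sum_{n\in W_N}g(T^nx)\leq\sum_r h_r\sup_{B_r}g
\leq KN\Bigl(\frac1N\sum_r\sup_{B_r}g^2\Bigr)^{1/2}
=KN\bigl(\Vert g\Vert_2+o(1)\bigr)
\]
as $N\to\infty$. A window that meets $[0,M)$ has $N\leq M\log_2\beta$, and the
powers of two in this range have sum at most $2M\log_2\beta$. Adding over these
windows gives
\begin{equation}\label{L2}
\limsup_{M\to\infty}A_Mg(x)\leq C\Vert g\Vert_2,
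\end{equation}
where $C=2K\log_2\beta$ does not depend on $g$.

Now let $Z$ be a cylinder, $f=\mathbf{1}_Z-\mu(Z)$ and $f_k=A_kf$. By
Lemma~\ref{lem:cylinders}, $f_k$ is a step function. Since $|f|\leq1$, we have
$|A_M(f\circ T^l)-A_Mf|\leq2l/M$, and averaging over $0\leq l<k$ gives
$|A_Mf_k-A_Mf|\leq2k/M$. So \eqref{L2} with $g=|f_k|$ shows that, for every
$k$,
\[
\limsup_{M\to\infty}|A_Mf(x)|=\limsup_{M\to\infty}|A_Mf_k(x)|
\leq C\Vert f_k\Vert_2 .
\]
By Birkhoff's theorem $f_k\to0$ almost everywhere for $\mu$, hence also for
$\lambda$. As $|f_k|\leq1$, it follows that $\Vert f_k\Vert_2\to0$. Thus
$A_Mf(x)\to0$.
\end{proof}

\subsection{The Algorithm}\label{sec:algorithm}

\subsubsection*{Input}
A sequence $(\beta_j)_{j\geq1}$ of real algebraic numbers greater than $1$.

\subsubsection*{First step}
Put $I_1=[0,\frac12]$.

\subsubsection*{Step $i+1$ for $i\geq1$}
We have a closed dyadic interval $I_i$ of length $2^{-N}$, where $N=2^{i-1}$.
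\begin{itemize}
\item Divide $I_i$ into $2^N$ closed intervals $J$ of equal length.
\item For each $j\leq i$, compute the numbers $R_{\beta_j,N}(J)$ and their
average $\overline{R}_j$.
\item Let $I_{i+1}$ be the leftmost $J$ such that
\begin{equation}\label{test}
R_{\beta_j,N}(J)\leq2^j\,\overline{R}_j\qquad\text{for }j=1,\ldots,i.
\end{equation}
\end{itemize}

\subsubsection*{Output}
The point $X$ common to all the intervals $I_i$. The choice of $I_{i+1}$ appends
$N$ digits to its binary expansion.

\begin{Prop}\label{prop:defined}
In every step the numbers $R_{\beta_j,N}(J)$ can be computed exactly, and some
$J$ satisfies \eqref{test}.
\end{Prop}

\begin{proof}
The cutting procedure in Lemma~\ref{lem:cylinders} lists the cylinders of order
$n$ in base $\beta_j$. On each of them, \eqref{close} together with $y\in J$ is
a finite system of linear inequalities in the single unknown $y$, with
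coefficients in $\mathbb{Q}(\beta_j)$. Its solvability is decided by comparing
endpoints.

By Markov's inequality, the $j$-th condition in \eqref{test} excludes a
proportion at most $2^{-j}$ of the intervals $J$ (and none if
$\overline{R}_j=0$). Since $\sum_{j=1}^i2^{-j}<1$, some $J$ remains.
\end{proof}

\begin{Thm}\label{thm:main}
For every sequence $(\beta_j)_{j\geq1}$ of Pisot numbers, or more generally of
real algebraic numbers greater than $1$, the algorithm computes from this
sequence a number $X$ that is $\beta_j$-normal for all $j$. In particular,
there is a computable absolutely Pisot normal number.
\end{Thm}

\begin{proof}
Fix $j$. For $i\geq j$ and $N=2^{i-1}$ we have $X\in I_{i+1}$, so \eqref{test}
and Lemma~\ref{lem:mean} give
\[
R_{\beta_j,N}(\{X\})\leq R_{\beta_j,N}(I_{i+1})\ll2^jN .
\]
By Lemma~\ref{lem:criterion}, $X$ is $\beta_j$-normal. For the last assertion,
take as input a computable list of all real algebraic numbers greater than $1$.
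\end{proof}

\subsection*{Remark}
Like the algorithm of \cite{MST}, this one yields the digits of $X$ in every
base $\beta_j$. The orbit of a normal number never reaches the fixed point $0$.
By Lemma~\ref{lem:cylinders}, $X$ is therefore interior to its cylinder of
order $n$. To find the first $n$ digits, run the algorithm until $I_i$ lies in
a single cylinder of that order.

\subsection*{Remark}
The paper \cite{MST} also contains a discrepancy analysis of the algorithm of
\cite{BHS}, and explicit bounds for the number of words that are not
$(\varepsilon,k)$-normal. We neither use nor reprove those results.

\section{Running Time for Pisot Bases}\label{sec:time}

Theorem~3.6 of \cite{MST} asserts no time bound. We doubled the number of
digits in each step to keep the notation light, and this makes the running time
exponential. For Pisot bases, shorter steps remove this cost. Here we quote
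three further facts.
\begin{itemize}
\item If $\beta$ is Pisot, the orbit of $1$ under $t\mapsto\beta t\bmod1$ is
finite \cite{Bertrand,Schmidt}.
\item Every Pisot number exceeds $1.3$ \cite{Siegel}.
\item The sign of an integer polynomial at a real algebraic number can be found
in time polynomial in the degrees and bit lengths of the data \cite{BPR}.
\end{itemize}

\begin{Prop}
For every computable sequence of Pisot numbers there is a number, normal to all
of them, whose first $L$ binary digits can be computed in time polynomial
in~$L$.
\end{Prop}

\begin{proof}
Let $\beta_j$ now be the last base that the program listing the sequence has
printed after $j$ time steps, or $2$ if there is none yet. No base is lost, and
the description of $\beta_j$ has length $O(j)$.

Put $N_i=\lceil\log_2(i+1)\rceil$, $L_1=1$ and $L_{i+1}=L_i+N_i$. Run the
algorithm with $N=N_i$ in step $i+1$, so that $\lambda(I_i)=2^{-L_i}$, and count
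close pairs in the window
\[
\{n:2^{L_i}\leq\beta^n<2^{L_{i+1}}\}.
\]
This window has $O(N_i)$ elements, and for each of them
$q=\beta^n\lambda(I_i)$ lies in $[1,2^{N_i})$.

The only other fact needed in the proof of Lemma~\ref{lem:mean} is that $I_i$
meets $O(N_i+q)$ cylinders of order $n$. A cylinder of order $k$ and length
$t\beta^{-k}$ is cut into pieces of length $t'\beta^{-k-1}$, with $t'=1$ or
$t'=\beta t\bmod1$. As the orbit of $1$ is finite, all cylinders of order $n$
have length $\gg\beta^{-n}$. So $I_i$ meets only $O(q)$ of them.

The proof of Lemma~\ref{lem:criterion} also applies. Indeed, $N_i\to\infty$, and
every large integer lies in exactly one window. If the $i$-th window meets
$[0,M)$, then $N_1+\dots+N_i\leq2L_i\leq2M\log_2\beta$, because
$N_i\leq i\leq L_i$. Hence the output is normal to every $\beta_j$, as in
Theorem~\ref{thm:main}.

Step $i+1$ involves $i$ bases and $2^{N_i}\leq2i$ intervals $J$. Since
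$\beta_j>1.3$, the orders $n$ that occur are $O(L_{i+1})$, and by
Lemma~\ref{lem:cylinders} the interval $I_i$ meets $O(L_{i+1}+i)$ cylinders of
each order up to the largest one. Both constants are absolute. Generate only
these cylinders, order by order, locating the relevant digits by binary search.
After clearing denominators, the step consists of polynomially many sign
determinations at $\beta_1,\ldots,\beta_i$, for integer polynomials whose
degrees and bit lengths are polynomial in $i$. It therefore takes time
polynomial in $i$, and it produces at least one digit.
\end{proof}

\end{document}
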